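\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\om}{\vec{\omega}}
\newcommand{\Lam}{\underline{\Lambda}}
\newcommand{\Higgs}{\underline{\mathrm{Higgs}}}
\newcommand{\Fac}{\underline{\mathrm{Fac}}}
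\newcommand{\uE}{\underline{E}}
\newcommand{\BB}{\mathbf{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Quot}{Quot}

\begin{document}

\title[Purity and the loop crystal]{Nilpotent Higgs sheaves on weighted projective lines:\\ a short proof of purity and of the loop crystal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pouchin's theorem that the global nilpotent cone of a weighted projective line is pure and that its irreducible components form a connected loop crystal. Purity comes from the smoothness of the map which replaces a Higgs sheaf by the image of its Higgs field. The crystal operators are then obtained by counting one dimension in two ways. No description of the irreducible components is needed, even in rank zero.
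\end{abstract}

\maketitle

\section{Introduction}

Lusztig (\cite{Lu}) attached to a quiver a Lagrangian variety of nilpotent representations, and Kashiwara and Saito (\cite{KS}) realized the crystal of the corresponding quantum group on its irreducible components. For a smooth projective curve, the role of this variety is played by the global nilpotent cone, which is Lagrangian by results of Laumon, Faltings and Ginzburg (\cite{La}, \cite{Fa}, \cite{Gi}; see \cite{BKV} for parahoric bundles). Pouchin carried the construction of Kashiwara and Saito over to the projective line (\cite{P1}), and then to weighted projective lines (\cite{P2}), where it is related to loop Kac-Moody algebras.

This article gives a new proof of the two main theorems of \cite{P2}. Let $\XX$ be a complex weighted projective line, let $K^+(\XX)$ be the set of classes of coherent sheaves in its Grothendieck group, and let $\Lam^\alpha$ be the stack of nilpotent Higgs sheaves of class $\alpha$. We write $\langle\,,\rangle$ for the Euler form and set $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$.

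\begin{thm}\label{thm:pure}
Let $\alpha\in K^+(\XX)$. Every irreducible component of $\Lam^\alpha$ has dimension $-\langle\alpha,\alpha\rangle$.
\end{thm}

Put $\BB^\alpha=\Irr(\Lam^\alpha)$ and $\BB=\bigsqcup_\alpha\BB^\alpha$, and let $wt(Z)=\alpha$ for $Z\in\BB^\alpha$. For an indecomposable rigid sheaf $\cI$ and a Higgs sheaf $(\cF,\theta)$, let $\epsilon_\cI(\cF,\theta)$ be the largest $s$ such that $\cI^s$ embeds in $\Ker\theta$. Its generic value on $Z\in\BB$ is denoted by $\epsilon_\cI(Z)$.

\begin{thm}\label{thm:crystal}
To each indecomposable rigid sheaf $\cI$ are attached operators $e_\cI:\BB\to\BB$ and $f_\cI:\BB\to\BB\cup\{0\}$ and a function $\phi_\cI:\BB\to\Zz$ such that, for $Z,Z'\in\BB$:
\begin{enumerate}
\item $wt(e_\cI Z)=wt(Z)+[\cI]$, and $wt(f_\cI Z)=wt(Z)-[\cI]$ when $f_\cI Z\neq0$;
\item $\epsilon_\cI(e_\cI Z)=\epsilon_\cI(Z)+1$ and $\phi_\cI(e_\cI Z)=\phi_\cI(Z)-1$;
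\item $f_\cI Z=0$ when $\epsilon_\cI(Z)=0$; otherwise $f_\cI Z\in\BB$, $\epsilon_\cI(f_\cI Z)=\epsilon_\cI(Z)-1$ and $\phi_\cI(f_\cI Z)=\phi_\cI(Z)+1$;
\item $\phi_\cI(Z)=\epsilon_\cI(Z)-([\cI],wt(Z))$;
\item $f_\cI Z=Z'$ if and only if $e_\cI Z'=Z$.
\end{enumerate}
Any element of $\BB$ can be taken to any other by finitely many of these operators, and the operators attached to line bundles suffice for this.
\end{thm}

In \cite{P2} the last term of (4) is printed as $+\langle[\cI],wt(Z)\rangle$. With the Euler form this would give $\phi_\cI(e_\cI Z)=\phi_\cI(Z)+2$, in conflict with (2), so we have used the pairing which makes the statement consistent. Since (4) is the definition of $\phi_\cI$, nothing else is affected. The operators themselves are those of \cite{P2} (Remark \ref{rem:same}).

The argument of \cite{P2} splits the components into locally free and torsion parts, and treats the torsion part with theorems of Lusztig and Laumon. It then studies correspondences between strata in explicit atlases, deduces purity from them, and proves connectedness by computing with a special family of components. For curves without weights, the shortest proof of purity that we know is Bozec's (\cite[\S2]{Bo}). It describes each Jordan stratum by two towers of vector bundle stacks, taken from \cite{Sc} and \cite{MS}, and adds up their ranks.

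We use none of these results, and no symplectic geometry. We prove purity first, as follows. Write a Higgs field as a surjection followed by an injection, and compose the two maps in the other order. This lowers the order of nilpotency by one. The operation is a smooth morphism, because it is locally described by an unobstructed Quot scheme, and its relative dimension is the one required for an induction. Once purity is known, irreducible components are recognized by their dimension, and one can add or remove a single copy of $\cI$ without any stratification. Connectedness takes two moves: suitable operators $e_\cL$ remove the torsion, and then suitable operators $f_\cL$ lower the rank.

Exchanging two factors is the device of Kraft and Procesi for nilpotent matrices (\cite{KP}), and the smoothness it gives here is akin to the smoothness of Jordan strata (\cite{La}, \cite{Bo}). The correspondence of Section \ref{sec:crystal} is Pouchin's, restricted to one copy of $\cI$. Deducing a bijection on components from purity and a dimension count is the method of Aizenbud and Lapid for rigid modules over preprojective algebras (\cite[Theorem 3.1 and Proposition 5.1]{AL}). What we add is Proposition \ref{prop:smooth}, the resulting order of the proof, and the connectedness argument.

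Sections \ref{sec:sheaves} and \ref{sec:higgs} contain notation and standard facts on sheaves and stacks. Theorem \ref{thm:pure} is proved in Section \ref{sec:pure}, and Theorem \ref{thm:crystal} in Section \ref{sec:crystal}, which ends with an example.

\section{Sheaves on weighted projective lines}\label{sec:sheaves}

In this section we list the general facts about coherent sheaves on which the proofs rest.

\subsection{Coherent sheaves}
Let $p_1,\dots,p_n$ be the weights of $\XX$ and $p$ their least common multiple. The Picard group of $\XX$ has generators $\vec x_i$ and relations $p_1\vec x_1=\dots=p_n\vec x_n=:\vec c$. The degree is given by $\deg\vec x_i=p/p_i$, and the dualizing element is $\om=(n-2)\vec c-\sum_i\vec x_i$.

\begin{prop}[\cite{GL}]\label{prop:GL}
The category of coherent sheaves on $\XX$ has the following properties.
\begin{enumerate}
\item It is abelian, the spaces $\Hom$ and $\Ext^1$ are finite dimensional, and $\Ext^2=0$.
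\item There is a functorial isomorphism $\Ext^1(\cF,\cG(\om))\simeq\Hom(\cG,\cF)^*$ (Serre duality).
\item Each sheaf $\cF$ has a largest subsheaf $\cF^{\rm tor}$ of finite length, its torsion part, and $\cF/\cF^{\rm tor}$ is a vector bundle. A torsion sheaf $\cT$ satisfies $\cT(\vec c)\simeq\cT$.
\item The line bundles are the sheaves $\cO(\vec x)$. They are indecomposable and rigid, and every vector bundle is an iterated extension of line bundles. A non-zero map from a line bundle to a vector bundle is injective, and a proper inclusion of line bundles raises the degree.
\item For any sheaves $\cF,\cF'$ there is a finite direct sum of line bundles $\cP$ which maps onto $\cF$ and satisfies $\Ext^1(\cP,\cF')=0$.
\end{enumerate}
\end{prop}

By (4), the line bundles with a non-zero map to a given vector bundle have degree bounded above. By (2), the Euler form satisfies
\begin{equation}\label{eq:euler}
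\langle\alpha(\om),\beta(\om)\rangle=\langle\alpha,\beta\rangle,\qquad \langle\alpha,\beta(\om)\rangle=-\langle\beta,\alpha\rangle .
\end{equation}
If $\cI$ is indecomposable and rigid, i.e. $\Ext^1(\cI,\cI)=0$, then $\End(\cI)=\Cc$. This is the lemma of Happel and Ringel (\cite[Lemma 4.1]{HR}), whose proof is valid in any hereditary category with finite dimensional $\Hom$ spaces. Thus $\langle[\cI],[\cI]\rangle=1$, and $\Hom(\cI,\cI(\om))=0$ by Serre duality.

All these facts persist over any algebraically closed field $k\supseteq\Cc$. The Grothendieck group and the set of line bundles do not depend on $k$.

\subsection{Families}
We regard $\XX$ as a smooth proper Deligne-Mumford curve. A \emph{family} over a scheme $S$ is an $S$-flat coherent sheaf on $\XX\times S$. For a map of families, being surjective on a fiber, or injective on a fiber, is an open condition on $S$. A map which is injective on all fibers is injective with flat cokernel. We use cohomology and base change freely, together with Grothendieck's smoothness criterion (\cite[\S5]{Gr}).

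\begin{lem}\label{lem:quot}
Let $\cH$ be a family over a scheme $S$ of finite type, and let $\Quot(\cH/S)$ be the algebraic space of its flat quotients (\cite{OS}). At a closed point $\cH_s/\cR=\cK$ such that $\Ext^1(\cR,\cK)=0$, this space is smooth over $S$ of relative dimension $\dim\Hom(\cR,\cK)$.
\end{lem}

\begin{proof}
The usual proof applies on $\XX$. Let $A'\to A$ be a surjection of Artin local algebras over $S$ with one-dimensional kernel, and let $\cR_A\subseteq\cH_A$ be a deformation of $\cR$ with flat quotient. Its preimage $\widetilde\cR\subseteq\cH_{A'}$ is an extension of $\cR_A$ by $\cH_s$. The lifts of $\cR_A$ with flat quotient are the splittings of the sequence of $A$-modules $0\to\cK\to\widetilde\cR/\cR\to\cR_A\to0$. As $\cR_A$ is flat, the class of this sequence lies in $\Ext^1(\cR,\cK)=0$, and its splittings form a torsor under $\Hom(\cR,\cK)$.
\end{proof}

\section{The stack of Higgs sheaves}\label{sec:higgs}

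In this section we introduce the nilpotent cone and fix our conventions on points of stacks.

\subsection{The global nilpotent cone}
A \emph{Higgs sheaf} is a pair $(\cF,\theta)$ with $\theta:\cF\to\cF(\om)$. The Higgs sheaves of class $\alpha$ form an algebraic stack $\Higgs^\alpha$, locally of finite type. Let $\theta^m:\cF\to\cF(m\om)$ be the $m$-th iterate of $\theta$, with $\theta^0$ the identity. The equation $\theta^m=0$ defines a closed substack $\Lam^\alpha_m$, and the global nilpotent cone is
\[
\Lam^\alpha=\bigcup_{m\geq0}\Lam^\alpha_m .
\]
It is closed: the order of nilpotency is at most the rank of $\cF$ plus the length of $\cF^{\rm tor}$, so the union is locally finite. Only its underlying topological space will matter.

\subsection{Points and dimensions}
All our stacks are quasi-separated and locally of finite type. A \emph{point} is a point of the underlying Zariski space, not necessarily closed. It is represented by an object over an algebraically closed field $k\supseteq\Cc$, which we may enlarge at will. Enlarging $k$ does not change the dimension of a $\Hom$ space or the length of a torsion sheaf. Nor does it change $\epsilon_\cI$, since the injections form an open subset of $\Hom(\cI^s,\Ker\theta)$.

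We write $\dim x$ for the dimension of the closure of a point $x$, and we identify an irreducible component with its generic point. An element of $\BB$ is thus a single Higgs sheaf, defined over some field $k$. We will use the theorem on the dimension of fibers in the following form.

\begin{lem}\label{lem:fiber}
Let $p:Y\to X$ be a morphism of stacks and $x$ a point whose geometric fiber is irreducible of dimension $r$. Let $y_x\in Y$ be the image of the generic point of this fiber. Then every point $y$ above $x$ satisfies $\dim y\leq\dim x+r$, with equality if and only if $y=y_x$.
\end{lem}

\begin{proof}
All points above $x$ lie in the closure of $y_x$. So the dominant morphism $\overline{\{y_x\}}\to\overline{\{x\}}$ has generic fiber of dimension $r$, and $\dim y_x=\dim x+r$. Any other point of $\overline{\{y_x\}}$ has smaller dimension.
\end{proof}

We say that $y_x$ is \emph{generic in its fiber}.

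\section{Dimension of the irreducible components}\label{sec:pure}

In this section we compare a Higgs sheaf with the image of its Higgs field, and deduce Theorem \ref{thm:pure}.

\subsection{Factorizations}
For $\alpha,\beta\in K^+(\XX)$, let $\Fac^{\alpha,\beta}$ be the stack of diagrams
\[
\cF\xrightarrow{\ \pi\ }\cG\xrightarrow{\ \iota\ }\cF(\om),
\]
where $\cF$ and $\cG$ are families of classes $\alpha$ and $\beta$, the map $\pi$ is surjective, and $\iota$ is injective on all fibers. It is algebraic, being open in the stack of all pairs of maps $(\pi,\iota)$. Composing in the two possible orders gives two morphisms:
\[
\xymatrix@R=14pt{
 & \Fac^{\alpha,\beta}\ar[dl]_a\ar[dr]^b & \\
\Higgs^\alpha & & \Higgs^\beta
}
\]
\[
a(\pi,\iota)=(\cF,\theta),\quad\theta=\iota\circ\pi,\qquad\qquad b(\pi,\iota)=(\cG,\eta),\quad\eta=\pi(\om)\circ\iota .
\]
The morphism $a$ is a monomorphism, since $\cG$ is recovered as the image of $\theta$. Every point $(\cF,\theta)$ lies in the image of $a$ when $\beta$ is the class of the image of $\theta$. For $m\geq1$ we have $\theta^m=\iota((m-1)\om)\circ\eta^{m-1}\circ\pi$, so that, as sets of points,
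\begin{equation}\label{eq:shift}
a^{-1}(\Lam^\alpha_m)=b^{-1}(\Lam^\beta_{m-1}).
\end{equation}

\begin{prop}\label{prop:smooth}
The morphism $b$ is smooth of relative dimension $\langle\beta,\beta\rangle-\langle\alpha,\alpha\rangle$.
\end{prop}

\begin{proof}
Let $(\cG,\eta)$ be a family over an affine scheme $S$ of finite type, and let $Y\to S$ be the base change of $b$. Writing $\cE=\cF(\om)$ and $\rho=\pi(\om)$, we see that $Y$ classifies the factorizations of $\eta$ as
\[
\cG\overset{\iota}{\hookrightarrow}\cE\overset{\rho}{\twoheadrightarrow}\cG(\om),\qquad[\cE]=\alpha(\om).
\]
Put $\cK=\Ker\rho$ and $\cD=\Coker\iota$; both are flat.

Fix a $\Cc$-point $y$ of $Y$, lying over $s\in S$. Choose a vector bundle $\cP$ and a surjection $u_y:\cP\to\cE_y$ such that $\Ext^1(\cP,\cK_y\oplus\cG_s(\om))=0$. After shrinking $S$ around $s$, the map $\rho_yu_y$ extends to a surjection $q:\cP_S\to\cG(\om)$. Let $U$ be the stack of factorizations with $\Ext^1(\cP,\cK)=0$ on all fibers, together with a surjection $u:\cP\to\cE$ such that $\rho u=q$. We describe $U$ in two ways.

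First, over the open substack of $Y$ where $\Ext^1(\cP,\cK)=0$, the lifts of $q$ to $\cE$ form a torsor under the vector bundle with fibers $\Hom(\cP,\cK)$, and $U$ is open in this torsor. Hence $U\to Y$ is smooth of relative dimension $\langle\cP,\cK\rangle$. Its image contains $y$.

Second, let $\cH$ be the kernel of the surjection $(\eta,q):\cG\oplus\cP_S\to\cG(\om)$, which is flat over $S$. An object of $U$ gives a subsheaf
\[
\cR=\Ker\big((\iota,u):\cG\oplus\cP\twoheadrightarrow\cE\big)\subseteq\cH,\qquad\text{with}\quad\cH/\cR=\cK .
\]
Conversely, a flat quotient $\cH/\cR$ gives the sheaf $\cE=(\cG\oplus\cP)/\cR$ together with maps $\iota,u,\rho$ such that $\rho\iota=\eta$ and $\rho u=q$. This sheaf is flat, being an extension of $\cG(\om)$ by $\cH/\cR$. The two constructions are mutually inverse, and the remaining conditions defining $U$ are open. So $U$ is open in $\Quot(\cH/S)$.

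At a closed point of $U$ the injectivity of $\iota$ means that $\cR\cap\cG=0$. This gives an exact sequence
\[
0\to\cR\to\cP\to\cD\to0 .
\]
Since $\Ext^1(\cP,\cK)=0$ and $\Ext^2(\cD,\cK)=0$, we get $\Ext^1(\cR,\cK)=0$. By Lemma \ref{lem:quot}, $U\to S$ is smooth of relative dimension $\langle\cR,\cK\rangle=\langle\cP,\cK\rangle-\langle\cD,\cK\rangle$.

Comparing the two descriptions, $Y\to S$ is smooth at $y$ of relative dimension $-\langle\cD,\cK\rangle$. Finally $[\cD]=\alpha(\om)-\beta$ and $[\cK]=(\alpha-\beta)(\om)$, so \eqref{eq:euler} gives
\[
\langle\cD,\cK\rangle=\langle\alpha,\alpha-\beta\rangle+\langle\alpha-\beta,\beta\rangle=\langle\alpha,\alpha\rangle-\langle\beta,\beta\rangle .\qedhere
\]
\end{proof}

\subsection{Purity}
\begin{proof}[Proof of Theorem \ref{thm:pure}]
A generic point of $\Lam^\alpha$ lies in some $\Lam^\alpha_m$ and is a generic point of it. So it is enough to show, by induction on $m$ and for all $\alpha$, that the generic points of $\Lam^\alpha_m$ have dimension $-\langle\alpha,\alpha\rangle$. For $m=0$ only the zero sheaf occurs, and there is nothing to prove.

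Let $m\geq1$, let $z$ be a generic point of $\Lam^\alpha_m$, and write $z=a(y)$ with $y\in\Fac^{\alpha,\beta}$. By \eqref{eq:shift}, $y$ lies in $b^{-1}(\Lam^\beta_{m-1})$. By induction and Proposition \ref{prop:smooth}, this closed substack is pure of dimension $-\langle\alpha,\alpha\rangle$. Choose a generic point $y'$ of it which specializes to $y$. By \eqref{eq:shift} again, $a(y')$ lies in $\Lam^\alpha_m$. It specializes to $z$, hence equals $z$. The fiber of $a$ over $z$ is a point, so $\dim z=\dim y'=-\langle\alpha,\alpha\rangle$ by Lemma \ref{lem:fiber}.
\end{proof}

\section{The loop crystal}\label{sec:crystal}

In this section we construct the operators of Theorem \ref{thm:crystal} and show that the resulting graph is connected.

\subsection{The correspondence}
Fix an indecomposable rigid sheaf $\cI$ and a class $\beta\in K^+(\XX)$, and put $\alpha=\beta+[\cI]$. Let $\uE$ be the stack of triples $(\cF,\theta,i)$, where $(\cF,\theta)\in\Higgs^\alpha$ and $i:\cI\to\cF$ is injective on all fibers and satisfies $\theta i=0$. Let $\cG=\cF/i(\cI)$, with the induced Higgs field $\eta$. We obtain a diagram
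\[
\xymatrix@R=14pt{
 & \uE\ar[dl]_{p_1}\ar[dr]^{p_2} & \\
\Higgs^\alpha & & \Higgs^\beta
}
\]
where $p_1(\cF,\theta,i)=(\cF,\theta)$ and $p_2(\cF,\theta,i)=(\cG,\eta)$. Note that $\theta$ is nilpotent if and only if $\eta$ is, because $\eta^m=0$ implies $\theta^{m+1}=0$.

\begin{thm}\label{thm:corr}
There are mutually inverse bijections
\[
\xymatrix{\{Z\in\BB^\alpha\ |\ \epsilon_\cI(Z)>0\}\ar@<.6ex>[r]^-{f_\cI} & \BB^\beta\ar@<.6ex>[l]^-{e_\cI}}
\]
such that $f_\cI Z$ is the image under $p_2$ of the generic point of $p_1^{-1}(Z)$, and $e_\cI Z'$ is the image under $p_1$ of the generic point of $p_2^{-1}(Z')$. They satisfy $\epsilon_\cI(f_\cI Z)=\epsilon_\cI(Z)-1$.
\end{thm}

For a point $x=(\cF,\theta)$ put $n(x)=\dim\Hom(\cI,\Ker\theta)$. The fiber $p_1^{-1}(x)$ is the open set of injections in $\Hom(\cI,\Ker\theta)$. It is empty if $\epsilon_\cI(x)=0$, and irreducible of dimension $n(x)$ otherwise. The next lemma, which is contained in the proof of \cite[Lemma 5.1]{P2}, shows that $n(p_1(y))=n(p_2(y))+1$ for all $y\in\uE$.

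\begin{lem}\label{lem:hom}
For a point $(\cF,\theta,i)$ of $\uE$ over $k$, the sequence
\[
0\to k\,i\to\Hom(\cI,\Ker\theta)\to\Hom(\cI,\Ker\eta)\to0
\]
is exact.
\end{lem}

\begin{proof}
As $\cI$ is rigid, the map $h\mapsto\bar h$ from $\Hom(\cI,\cF)$ to $\Hom(\cI,\cG)$ is surjective, and its kernel is $k\,i$. As $\Hom(\cI,\cI(\om))=0$, the map $\Hom(\cI,\cF(\om))\to\Hom(\cI,\cG(\om))$ is injective. Hence $\theta h=0$ if and only if $\eta\bar h=0$.
\end{proof}

We turn to the fibers of $p_2$; their computation is a special case of the exact sequence of Gothen and King (\cite{GK}). By twisting and Serre duality, we view the class of an extension $0\to\cI\to\cF\to\cG\to0$ as an element
\[
\xi\in\Ext^1(\cG(\om),\cI(\om))=\Hom(\cI,\cG(\om))^* .
\]

\begin{lem}\label{lem:p2}
The fiber of $p_2$ over $x'=(\cG,\eta)$ is irreducible of dimension $n(x')-(\beta,[\cI])$. At its generic point, $\xi$ is the generic element of the annihilator $W$ of the subspace $\eta\circ\Hom(\cI,\cG)\subseteq\Hom(\cI,\cG(\om))$.
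\end{lem}

\begin{proof}
An object of the fiber is an extension $\cF$ of $\cG$ by $\cI$ together with a lift $\cG\to\cF(\om)$ of $\eta$. A lift exists if and only if $\eta^*\xi$ vanishes in $\Ext^1(\cG,\cI(\om))=\Hom(\cI,\cG)^*$, that is, if and only if $\xi\in W$. The lifts then form a torsor under $\Hom(\cG,\cI(\om))$. So the fiber is the quotient of a $\Hom(\cG,\cI(\om))$-torsor over $W$ by the group $\Hom(\cG,\cI)$ of automorphisms of an extension. It is therefore irreducible. We have
\[
\dim W=\dim\Ext^1(\cG,\cI)-\dim\Hom(\cI,\cG)+n(x'),\qquad\dim\Hom(\cG,\cI(\om))=\dim\Ext^1(\cI,\cG),
\]
and so its dimension is $n(x')-\langle\cG,\cI\rangle-\langle\cI,\cG\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
Let $y\in\uE$ be a point whose images $x=p_1(y)$ and $x'=p_2(y)$ are nilpotent, and put $n=n(x)=n(x')+1$. Lemma \ref{lem:fiber} and Theorem \ref{thm:pure} give two estimates:
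\begin{align*}
\dim y&\leq\dim x+n\leq n-\langle\alpha,\alpha\rangle,\\
\dim y&\leq\dim x'+n-1-(\beta,[\cI])\leq n-1-(\beta,[\cI])-\langle\beta,\beta\rangle=n-\langle\alpha,\alpha\rangle .
\end{align*}
By purity, the second inequality in each line is an equality exactly when $x$, respectively $x'$, is the generic point of a component. Hence the following are equivalent:
\begin{enumerate}
\item[(a)] $\dim y=n-\langle\alpha,\alpha\rangle$;
\item[(b)] $x\in\BB^\alpha$ and $y$ is generic in its fiber under $p_1$;
\item[(c)] $x'\in\BB^\beta$ and $y$ is generic in its fiber under $p_2$.
\end{enumerate}
By (b), $p_1$ maps the set of such points $y$ bijectively onto $\{Z\in\BB^\alpha\,|\,\epsilon_\cI(Z)>0\}$. By (c), $p_2$ maps it bijectively onto $\BB^\beta$. This defines $f_\cI$ and $e_\cI$.

It remains to compute $\epsilon_\cI$. Let $Z=(\cF,\theta)$, $s=\epsilon_\cI(Z)>0$ and $V=\Hom(\cI,\Ker\theta)$, so that $f_\cI Z=(\cG,\eta)$ is the quotient by the generic point $i$ of $V$. The injections $\cI^s\to\Ker\theta$ form a non-empty open subset of $V^s$. Its first projection is open and non-empty, hence contains $i$. After enlarging $k$, the map $i$ is thus the first component of such an injection, and $\cI^{s-1}$ embeds in $\Ker\theta/i(\cI)\subseteq\Ker\eta$. Conversely, an injection $\cI^t\to\Ker\eta$ lifts to $\Ker\theta$ by Lemma \ref{lem:hom}. Together with $i$, the lift gives an injection $\cI^{t+1}\to\Ker\theta$, so $t\leq s-1$.
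\end{proof}

\subsection{The crystal and its connectedness}
Set $f_\cI Z=0$ when $\epsilon_\cI(Z)=0$, and define $\phi_\cI$ by formula (4) of Theorem \ref{thm:crystal}. Properties (1) to (5) follow at once from Theorem \ref{thm:corr} and the equality $([\cI],[\cI])=2$.

\begin{rem}\label{rem:same}
In \cite{P2} one first defines $f_\cI^{\max}(Z)$ as the quotient of $Z$ by a generic injection $\cI^s\to\Ker\theta$, where $s=\epsilon_\cI(Z)$. One then moves along the fibers of $f_\cI^{\max}$ by changing $s$ by one. The surjection in Lemma \ref{lem:hom} takes generic tuples to generic tuples, so dividing by the $s$ components of the injection one after another gives $f_\cI^{\max}(Z)=f_\cI^{\,s}(Z)$. The two definitions therefore agree.
\end{rem}

Let $Z_\emptyset\in\BB^0$ be the zero sheaf. For $Z=(\cF,\theta)\in\BB$, let $t(Z)$ be the length of $\cF^{\rm tor}$.

\begin{lem}\label{lem:up}
If $t(Z)>0$, there is a line bundle $\cL$ such that $t(e_\cL Z)<t(Z)$.
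\end{lem}

\begin{proof}
Write $Z=(\cG,\eta)$ and $\cT=\cG^{\rm tor}\neq0$. The map $\eta:\cT\to\cT(\om)$ is nilpotent, so its cokernel $\mathcal C$ is not zero. Choose a line bundle $\cL$ with $\Hom(\cL,\mathcal C)\neq0$. Since $\mathcal C(\vec c)\simeq\mathcal C$, we may twist $\cL$ by a large multiple of $\vec c$ and assume also that $\Hom(\cL,\cG/\cT)=0$. By Serre duality $\Ext^1(\cL,-)$ vanishes on torsion sheaves, so $\Hom(\cL,-)$ is exact on them. Therefore
\[
\eta\circ\Hom(\cL,\cG)=\eta\circ\Hom(\cL,\cT)\subsetneq\Hom(\cL,\cT(\om)).
\]
Let $0\to\cL\to\cF\to\cG\to0$ be the extension defining $e_\cL Z$. By Lemma \ref{lem:p2}, its class $\xi$ does not vanish on $\Hom(\cL,\cT(\om))$. By Serre duality, this says that the extension does not split over $\cT$. The map $\cF^{\rm tor}\to\cT$ is injective because $\cL$ is torsion-free. It is not bijective, since its inverse would be a splitting over $\cT$.
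\end{proof}

\begin{lem}\label{lem:down}
If $t(Z)=0$ and $Z\neq Z_\emptyset$, there is a line bundle $\cL$ such that $f_\cL Z\neq0$ and $t(f_\cL Z)=0$.
\end{lem}

\begin{proof}
Write $Z=(\cF,\theta)$. As $\theta$ is nilpotent, $\Ker\theta$ is a non-zero vector bundle. Choose a line bundle $\cL$ of maximal degree with $\Hom(\cL,\Ker\theta)\neq0$; this condition does not depend on $k$. Any non-zero map $i:\cL\to\Ker\theta$ is injective, so $f_\cL Z\neq0$. Its cokernel is torsion-free, since otherwise the preimage of the torsion part would be a line bundle of larger degree. The sheaf $\cF/\Ker\theta\subseteq\cF(\om)$ is torsion-free as well, and hence so is $\cF/i(\cL)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:crystal}]
Let $Z\in\BB$. At most $t(Z)$ applications of Lemma \ref{lem:up} lead to a component with $t=0$. Each application of Lemma \ref{lem:down} then keeps $t=0$ and lowers the rank by one, until we reach $Z_\emptyset$. By property (5), every such path can be traversed backwards. So any two components are joined through $Z_\emptyset$, using line bundles only.
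\end{proof}

\subsection{An example}
Take $\XX=\mathbb{P}^1$, and let $Z=(\cO_x,0)$ with $x$ the generic point of $\mathbb{P}^1$. The generic extension of $\cO_x$ by $\cO$ is $\cO(1)$, so the path constructed above can be taken to be
\[
(\cO_x,0)\xrightarrow{\ e_\cO\ }(\cO(1),0)\xrightarrow{\ f_{\cO(1)}\ }Z_\emptyset .
\]
The same extensions show that $(\cO(1),0)$ specializes to $(\cO\oplus\cO_x,0)$. The function $\epsilon_{\cO(1)}$ equals $1$ at the first point and $0$ at the second. Thus the locus $\epsilon_\cL=0$ need not be open when sheaves with torsion are allowed. Its openness is asserted in \cite[Theorem 5.2]{P2} and used there to obtain purity; it plays no part in the proof given here.

\end{document}
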